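\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\epsilon}
\newcommand{\G}{\Gamma}
\newcommand{\LL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Periodic and two-phase Klein--Gordon waves without Cantor gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Small oscillations of the linear Klein--Gordon equation are known to survive a nonlinear perturbation when their frequencies lie in certain Cantor sets. We show that, for standing waves and for superpositions of two travelling waves, the gaps of these sets can be filled. For every positive mass, weak solutions close to the linear waves exist for all frequencies in an interval or in an open sector, respectively. No Diophantine or nonresonance condition is imposed.
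\end{abstract}

\section{Introduction}
Let $m>0$ be given and consider the equation
\begin{equation}\label{KG}
u_{tt}-\Delta u+mu+f(u)=0,\qquad (t,x)\in\R\times\R^d,
\end{equation}
where
\begin{equation*}
f\text{ is a real odd polynomial},\qquad f'(0)=0,\qquad a:=f'''(0)/6\neq0.\tag*{\bf[F]}
\end{equation*}
The model case is $f(u)=\pm u^3$. When $f$ is deleted and $d=1$, each normal mode $A\cos(\omega t)\sin(jx)$, with $\omega^2=j^2+m$, solves the Dirichlet problem on $[0,\pi]$. For a system with finitely many degrees of freedom, Lyapunov's centre theorem continues a nonresonant normal mode into a family of periodic orbits, one for each small amplitude. Our question is whether something similar is true for \eqref{KG}. Is there a periodic solution near the normal mode for \emph{every} frequency close to $\sqrt{j^2+m}$, on the side determined by the sign of $a$?

\medbreak

The obstacle is the presence of small divisors. It was first overcome by Kuksin \cite{kuk} and Wayne \cite{way} with KAM theory, and by Craig and Wayne \cite{cw} with a Newton scheme. Among the later developments we mention the works of Bobenko and Kuksin \cite{bk}, Bourgain \cite{bou}, P\"oschel \cite{pos}, Bambusi \cite{bam}, Chierchia and You \cite{cy}, and Berti and Bolle \cite{bb,bb2}. All these methods discard the parameters for which some divisor is too small, and so they produce families indexed by Cantor sets. The variational method of Rabinowitz \cite{rab} works instead when the period is a rational multiple of $\pi$. For the massless cubic equation, Ficek and Maliborski \cite{fm1,fm2} have recently given numerical evidence that the gaps are filled by branches on which higher modes are excited, and they conjectured that no frequency is missing. Their picture of a trunk with branches also describes the solutions built below.

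\medbreak

The same question appears in modulation theory. Ablowitz and Benney \cite{ab} extended Whitham's method to \emph{two-phase waves}
\begin{equation}\label{two}
u(t,x)=U(k_1\cdot x-\omega_1t,\ k_2\cdot x-\omega_2t),
\end{equation}
with $U$ periodic in both variables. Their formalism presupposes that such waves exist while $(k_1,k_2,\omega_1,\omega_2)$ moves in an open set. This is so for integrable equations such as sine-Gordon. For \eqref{KG}, the constructions known to us are again restricted to nowhere dense sets of parameters, and the same happens with the two-frequency solutions found by Procesi \cite{pro} and Baldi \cite{bal} when $m=0$.

\medbreak

We shall answer both questions affirmatively in the class of weak solutions. Our solutions belong to $L^p$ for every $p<\infty$. Unlike those given by KAM theory, they are not claimed to be smooth or to have finite energy.

\medbreak

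It is instructive to look at a single small divisor $\mu$. The amplitude $z$ of the corresponding mode satisfies, roughly, $\mu z-z^3=g$, where $g$ is a small force. The implicit function theorem is useless when $\mu$ is near zero. However, the left side is odd, and degree theory always gives a small solution. We shall apply this remark to the small divisors one after another. The difficulty is that infinitely many modes may become excited in the process, and compactness could be lost.

\medbreak

The results are stated in Section \ref{smain}. Sections \ref{slat}--\ref{swick} build a function space in which distant scales interact weakly, uniformly in the arithmetic of the frequencies. In Section \ref{sred} we introduce a sequence of finite-dimensional homotopies. Their solutions are studied in Sections \ref{salt}--\ref{schain}, and Section \ref{slim} contains the passage to the limit. Three technical facts, called Propositions \ref{pcount}--\ref{pmod}, are stated where they are needed and proved in the Appendix (Section \ref{sapp}).

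\section{The main result}\label{smain}
Let $\T^2=(\R/2\pi\Z)^2$ have coordinates $\varphi=(\varphi_1,\varphi_2)$ and normalized measure. The mean of a function $g$ is written $\av g$, and its \emph{spectrum} is the set of $v\in\Z^2$ with $\hat g(v)\ne0$. Given two different vectors $k_1,k_2\in\R^d$ and small amplitudes $A_1,A_2>0$, define $\omega_1,\omega_2>0$ by
\begin{equation}\label{disp}
\omega_1^2=|k_1|^2+m+a\big(\tfrac34A_1^2+\tfrac32A_2^2\big),\qquad
\omega_2^2=|k_2|^2+m+a\big(\tfrac32A_1^2+\tfrac34A_2^2\big).
\end{equation}
Since $(A_1^2,A_2^2)\mapsto(\omega_1^2,\omega_2^2)$ is an affine isomorphism, this is just a way of labelling the frequencies. Consider the quadratic form
$$Q(v):=(v_1\omega_1+v_2\omega_2)^2-|v_1k_1+v_2k_2|^2,\qquad v=(v_1,v_2)\in\Z^2.$$
If $U\in\bigcap_{p<\infty}L^p(\T^2)$, then \eqref{two} solves \eqref{KG} in the sense of distributions provided that
\begin{equation}\label{prof}
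(m-Q(v))\,\widehat U(v)+\widehat{f(U)}(v)=0\qquad\text{for every }v\in\Z^2.
\end{equation}

\begin{theorem}\label{main}
Assume {\bf[F]}, and let $m>0$, $k_1\ne k_2$ and $0<c_0\le1$ be given. There exist $\e_0>0$ and constants $C_p$ such that, whenever $0<\e<\e_0$ and $c_0\e\le A_1,A_2\le\e$, equation \eqref{prof} has a real solution $U$ with
$$\|U-A_1\cos\varphi_1-A_2\cos\varphi_2\|_{L^p(\T^2)}\le C_p\,\e^{5/3}\qquad\text{for every }p<\infty.$$
This solution is even, and its spectrum lies in $\Lambda:=\{v\in\Z^2:v_1+v_2\text{ odd}\}$. If $k_2=-k_1$ and $A_1=A_2$, it can be taken symmetric in $\varphi_1,\varphi_2$. The constants are locally uniform with respect to $(k_1,k_2)$.
\end{theorem}

Thus, two-phase waves exist on an open set of parameters. Taking $k_1,k_2\in\Z^d$ one obtains solutions on the $d$-torus for all the pairs $(\omega_1^2,\omega_2^2)$ in a small open sector. They are quasi-periodic in time when $\omega_1/\omega_2$ is irrational, Liouville ratios included. The symmetric case gives the announced version of Lyapunov's theorem.

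\begin{corollary}\label{cor}
Assume {\bf[F]}, and let $d=1$, $m>0$ and $j\in\mathbb N$. For every sufficiently small $A>0$, equation \eqref{KG} with Dirichlet conditions on $[0,\pi]$ has a weak solution of minimal period $2\pi/\omega$, where
$$\omega^2=j^2+m+\tfrac9{16}aA^2.$$
It differs from $A\cos(\omega t)\sin(jx)$ by $O(A^{5/3})$ in $L^p\big(]0,2\pi/\omega[\times]0,\pi[\big)$, for every $p<\infty$.
\end{corollary}

As usual, the boundary condition means here that the odd, $2\pi$-periodic extension in $x$ solves the equation on the whole line.

\medbreak

One might try to prove Theorem \ref{th1} by taking weak limits of Galerkin approximations. The following computation shows what can go wrong.

\begin{example}\label{ex}{\rm Let $g$ be a trigonometric polynomial and set $U_n:=g+A\cos(v^{(n)}\cdot\varphi)$, where $|v^{(n)}|\to\infty$. Then
$$U_n\rightharpoonup g,\qquad U_n^3\rightharpoonup g^3+\tfrac32A^2g.$$
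Hence an amplitude escaping to high frequencies changes the mass in the limit equation. On the other hand, $U_n^3-3\av{U_n^2}U_n\rightharpoonup g^3-3\av{g^2}g$.}
\end{example}

This phenomenon is well known for the cubic Schr\"odinger equation, see \cite{os}. We shall accordingly treat $\av{f'(U)}$ as a separate unknown.

\section{Preparing the proof I: levels in the lattice}\label{slat}
After dividing \eqref{prof} by $m$ and rescaling $U$ we may assume that
$$m=1,\qquad a=\pm1.$$
Profiles will be denoted by $u$ from now on. Let $e_1,e_2$ be the standard basis of $\Z^2$, and put $\sigma_*:=\frac32(A_1^2+A_2^2)$. Then \eqref{disp} reads
\begin{equation}\label{Qe}
Q(e_i)=1+a\big(\sigma_*-\tfrac34A_i^2\big),\qquad i=1,2.
\end{equation}
Since $k_1\neq k_2$, the Cauchy--Schwarz inequality shows that for $\e=0$ the polar form of $Q$ satisfies $Q(e_1,e_2)>1$. Thus $Q$ is indefinite for small $\e$, and $Q=\xi\eta$ for two real linear forms. The number
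$$D:=|\xi(e_1)\eta(e_2)-\xi(e_2)\eta(e_1)|$$
stays between two positive constants. The constants $C$, those implied by $\lesssim$ and $O(\cdot)$, and the smallness of $\e$ will depend only on these two bounds, on $f$ and on $c_0$.

\medbreak

As is customary in Diophantine approximation \cite{dan}, we look at the lattice through the norms
$$|v|_t:=\max\{e^{-t}|\xi(v)|,\ e^t|\eta(v)|\},\qquad t\in\R.$$
Observe that
\begin{equation}\label{det}
D\le|\xi(v)\eta(v')-\xi(v')\eta(v)|\le2|v|_t|v'|_t\qquad\text{if }v,v'\in\Z^2\text{ are independent}.
\end{equation}
Set
$$\lambda(t):=\min_{v\in\Z^2\setminus\{0\}}|v|_t,\qquad L(t):=\int_0^t\lambda(s)\,ds.$$
The function $\log\lambda$ is $1$-Lipschitz, and $\lambda\le\sqrt D$ by Minkowski's theorem. For $v\in\Z^2\setminus\{0\}$ put
$$t_+(v):=\log|\xi(v)|,\qquad t_-(v):=-\log|\eta(v)|,\qquad t_0(v):=\tfrac12(t_+(v)+t_-(v)).$$
The \emph{level} and the \emph{width} of $v$ are
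$$\ell(v):=L(t_0(v)),\qquad W(v):=\max\big\{1,\ |L(t_+(v))-\ell(v)|,\ |L(t_-(v))-\ell(v)|\big\}.$$
If $Q(v)=0$ two of these times are infinite, but then $\lambda$ decays exponentially in that direction and the values of $L$ are finite. The level depends only on the direction of $v$. We write $q(v):=1+|Q(v)|$.

\begin{lemma}\label{lsep}The following hold:
\begin{enumerate}
\item[(i)] If $|Q(v)|=N^{-2}$ with $1\le N\le\infty$, then $W(nv)=1$ for all integers $0<|n|\le N^2$.
\item[(ii)] $W(v)\le1+\frac12\sqrt D\log q(v)$.
\item[(iii)] Let $r$ nonzero vectors with sum zero be divided into two groups, in such a way that $\ell(v)+W(v)+2r<\ell(v')-W(v')$ for $v$ in the first group and $v'$ in the second. Then each group has sum zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $N<\infty$ then $|t_\pm(nv)-t_0(v)|\le\log N$, while $\lambda(t)\le|v|_t=e^{|t-t_0(v)|}/N$. If $N=\infty$, say $\eta(v)=0$, then $t_-=t_0=+\infty$ and $\lambda(t)\le e^{t_+(nv)-t}$. In both cases it suffices to integrate.

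(ii) If $|Q(v)|\le1$ use (i). Otherwise use $|t_\pm-t_0|=\frac12\log|Q(v)|$ and $\lambda\le\sqrt D$.

(iii) Let $t$ be the largest $t_+$ in the first group and $t'$ the smallest $t_-$ in the second. Then $L(t')-L(t)>2r$. The sum $\bar v$ of the first group is minus the sum of the second, so that $|\xi(\bar v)|\le re^t$ and $|\eta(\bar v)|\le re^{-t'}$. If $\bar v\neq0$ we would have $\lambda(s)\le r(e^{t-s}+e^{s-t'})$, and hence $L(t')-L(t)\le2r$.
\end{proof}

The set $\Lambda$ is the disjoint union of the \emph{lines} $\G=\{nv_\G:n\text{ odd}\}$, where $v_\G\in\Lambda$ is primitive. We write $\ell_\G:=\ell(v_\G)$ and $N_\G:=|Q(v_\G)|^{-1/2}\in\,]0,\infty]$.

Fix a large number $N_0$, depending only on $\deg f$ and the bounds for $D$; the requirements on it appear in the Appendix. A line is \emph{long} if $N_\G\ge N_0$, and then its \emph{core} is $\{nv_\G\in\G:|n|\le N_\G^2\}$. The points of $\Lambda$ lying in no core are called \emph{free}. By a \emph{cell} we mean either a core or a single free point. On each cell $K$ the level and the width take constant values $\ell_K$, $W_K$.

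\begin{prop}\label{pcount}
Let $J$ be an interval of length one. For $\rho\ge1$, the number of lines with $\ell_\G\in J$ and $|Q(v_\G)|\le\rho$ is $O(\rho^{3/2})$. Moreover, the sum of $q(v)^{-7/4}$ over the free points with $\ell(v)\in J$ is $O(1)$.
\end{prop}

Put $\delta:=N_0^{-2}$. A point $v\in\Lambda$ is \emph{resonant} if $|Q(v)-1|<\delta$, and a line is resonant if it contains such a point. In that case $0<Q(v_\G)<2$. Thus, \emph{each unit interval contains the levels of $O(1)$ resonant lines}. A line which is not long contains at most one pair $\pm v$ of resonant points, but there is no uniform bound for long lines.

\begin{prop}\label{pfour}
If four resonant points have sum zero, then either they lie on the same line or they cancel in pairs.
\end{prop}

\section{Preparing the proof II: Wick products}\label{swick}
We recall some classical notions from probability, see for instance \cite{at}. The \emph{Wick product} of the bounded functions $g_1,\dots,g_r$ is
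$$[g_1,\dots,g_r]:=\partial_{x_1}\cdots\partial_{x_r}\Big|_{x=0}\ \frac{\exp\sum x_ig_i}{\av{\exp\sum x_ig_i}}.$$
It is a linear combination of products in which each $g_i$ appears once, either as a factor or inside a mean. Hence it also makes sense in $\bigcap_{p<\infty}L^p$, and
\begin{equation}\label{wb}
\|[g_1,\dots,g_r]\|_p\le C_r\|g_1\|_p\|g_2\|_\infty\cdots\|g_r\|_\infty,\qquad p=2,\infty.
\end{equation}
Its mean vanishes for $r\geq1$. We write $g^{[r]}$ when all factors equal $g$, and $g^{[0]}=1$. If $g$ has spectrum in $\Lambda$ then its odd moments vanish, and $g^{[3]}=g^3-3\av{g^2}g$. The identity $e^{xg}=\av{e^{xg}}\sum_r x^rg^{[r]}/r!$ gives, for any polynomial $P$,
\begin{equation}\label{appell}
P(g)=\sum_{r\ge0}\frac{\av{P^{(r)}(g)}}{r!}\,g^{[r]}.
\end{equation}
Finally, $\av{g_0[g_1,\dots,g_r]}$ is the joint cumulant $\partial_{x_0}\cdots\partial_{x_r}|_{x=0}\log\av{\exp\sum x_ig_i}$.

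\medbreak

Say that a continuous function has \emph{type} $(s,l)$ if its spectrum consists of nonzero vectors with $|\ell(v)-s|+W(v)\le l$. If $g_i$ has type $(s_i,l_i)$ for $0\le i\le r$, then
\begin{equation}\label{van}
\av{g_0[g_1,\dots,g_r]}\ne0\quad\Longrightarrow\quad\max_i|s_i-s_0|\le2\sum_{i=0}^rl_i+2r(r+1).
\end{equation}
Indeed, otherwise the intervals $[s_i-l_i,s_i+l_i]$ fall into two groups separated by a gap longer than $2(r+1)$. By Lemma \ref{lsep}(iii), the mean of any product of functions $g_i$ with different indices factors along these groups. Then $\av{\exp\sum x_ig_i}$ factors modulo the squares $x_i^2$, and the cumulant is zero.

\medbreak

Fix $\alpha:=1/(12\sqrt D)$ and $\gamma:=\alpha/(2\deg f)$, and write $\mathbf e_\gamma(s):=e^{-\gamma|s|}$. Consider formal sums $u=\sum_Ku_K$, where $u_K$ is continuous and has spectrum in the cell $K$. We measure them with a frequency envelope in the spirit of \cite{tao}:
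$$c_u(s):=\sum_Ke^{\alpha W_K-\gamma|s-\ell_K|}\|u_K\|_\infty,\qquad\|u\|:=\|c_u\|_{L^2(\R)}.$$
Let $X$ be the Banach space of real, even sums with $\|u\|<\infty$. Finite sums are dense in $X$. Since $c_u(s)\le e^{\gamma|s-s'|}c_u(s')$, one has $\sup c_u\lesssim\|u\|$.

\begin{lemma}\label{lmult}
The space $X$ embeds continuously in $L^p(\T^2)$ for every $p<\infty$. Moreover, let $u_1,\dots,u_r\in X$, with $r\le\deg f$ odd, and let $s\in\R$, $l\ge1$. There is a continuous function $g$, with spectrum in $\Lambda$ and
$$\|g\|_\infty\lesssim e^{\alpha l}c_{u_1}(s)\cdots c_{u_r}(s),$$
which has the same Fourier coefficients as $[u_1,\dots,u_r]$ at all points with $|\ell(v)-s|\le1$, $W(v)\le l+1$.
\end{lemma}
\begin{proof}
Assume first that the sums are finite, and expand the product into the terms $[(u_1)_{K_1},\dots,(u_r)_{K_r}]$. Since $2r\gamma\le\alpha$, it follows from \eqref{van} that only the terms with
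\begin{equation}\label{adm}
\gamma\sum_i|\ell_{K_i}-s|\le\alpha l+\alpha\sum_iW_{K_i}+C
\end{equation}
contribute to those coefficients. Let $g$ be the sum of these terms. The estimate follows from \eqref{wb} and \eqref{adm}.

The same argument works for any $r\ge1$ if $\gamma$ is replaced by $\gamma_r:=\min\{\gamma,\alpha/2r\}$. The corresponding envelope satisfies $\tilde c_u\le C_r\,\mathbf e_{\gamma_r}*c_u$. Hence
$$|\av{u\,u^{[r]}}|\le C_r\sum_Ke^{\alpha W_K}\|u_K\|_\infty\,\tilde c_u(\ell_K)^r\le C_r\int_\R\tilde c_u^{\,r+1}\le C_r\|u\|^{r+1}.$$
Moments are polynomials in the cumulants, and $\av u=0$. Therefore $\|u\|_p\le C_p\|u\|$ for even $p$. Both statements now extend to $X$ by density.
\end{proof}

Let $\Pi_\G$ be the Fourier projection on $\Z v_\G$. It is an average over a subtorus, and so it does not increase the $L^\infty$ norm. We regard $\Pi_\G g$ as a function of $y=v_\G\cdot\varphi$. For such functions we shall use the following fact.

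\medbreak
\noindent{\bf[M]} \emph{If $\psi\in H^1(\R)$ and $N>0$, multiplying the $n$-th Fourier coefficient by $\psi(n/N)$ is an operator of norm $O(\|\psi\|_{H^1})$ in $L^\infty$.}
\medbreak

\noindent Indeed, this operator is an average of translations against the Fourier transform of $\psi$, which is integrable.

Fix a smooth even function $0\le\zeta\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $]-1,1[$. For $|\sigma|<\delta/4$ consider the Fourier multipliers
$$\LL_\sigma:=1+a\sigma-Q,\qquad\chi:=\zeta\big((Q-1)/\delta\big),\qquad G_\sigma:=(1-\chi)/\LL_\sigma.$$

\begin{lemma}\label{linv}
If $u_1,\dots,u_r\in X$, with $r\le\deg f$ odd, then $w:=G_\sigma[u_1,\dots,u_r]$ belongs to $X$, and
$$c_w\lesssim\mathbf e_\gamma*(c_{u_1}\cdots c_{u_r}).$$
The resulting bounded multilinear map depends analytically on $\sigma$.
\end{lemma}
\begin{proof}
Group the cells into the blocks
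$$B_{j,l}:=\{v\in\Lambda:j\le\ell(v)<j+1,\ l\le W(v)<l+1\},\qquad j\in\Z,\ l\in\mathbb N.$$
We claim that, for any continuous $g$ with spectrum in $\Lambda$,
\begin{equation}\label{blk}
\sum_{K\subset B_{j,l}}\|(G_\sigma g)_K\|_\infty\lesssim e^{-3\alpha l}\|g\|_\infty.
\end{equation}
One has $|G_\sigma|\lesssim1/q$, and $q^{-1/4}\lesssim e^{-6\alpha l}$ on the block by Lemma \ref{lsep}(ii). Thus the free points are handled by the Cauchy--Schwarz inequality and Proposition \ref{pcount}.

Cores occur only for $l=1$, and there are $O(1)$ of them in the block. On a long line, $\|G_\sigma\Pi_\G g\|_\infty\lesssim\|g\|_\infty$ by {\bf[M]}; if $N_\G=\infty$ the multiplier is simply a constant. The part outside the core is again estimated by Cauchy--Schwarz. This proves \eqref{blk}.

Now apply \eqref{blk} to the function given by Lemma \ref{lmult} with $s=j$, and sum over $j,l$. The bounds on the symbol used above also hold for complex $|\sigma|<\delta/4$, and analyticity follows from Cauchy's estimates.
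\end{proof}

\section{Switching on the resonant lines one at a time}\label{sred}
For $u\in X$ we set, recalling \eqref{appell},
\begin{equation}\label{R}
R(u):=f(u)-\av{f'(u)}u=\sum_{r\ge3\text{ odd}}\frac{\av{f^{(r)}(u)}}{r!}\,u^{[r]}.
\end{equation}
For small $u$ the coefficient of $u^{[3]}$ is $a+O(\|u\|^2)$. Equation \eqref{prof} becomes
\begin{equation}\label{full}
\LL_\sigma u+R(u)=0,\qquad\sigma=a\av{f'(u)}.
\end{equation}

Let $\mathcal R_0$ consist of the lines $\G_1,\G_2$ through $e_1,e_2$. We arrange the other resonant lines in a finite or infinite sequence of groups $\mathcal R_1,\mathcal R_2,\dots$, each having one element.

In the symmetric case of the theorem we make a small change. The exchange of $\varphi_1$ and $\varphi_2$ then preserves $Q$ and fixes no line. We let each group be a pair of exchanged lines, and restrict all unknowns to symmetric functions. All the equations below respect this symmetry.

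\medbreak

Fix a \emph{stage} $n\geq0$ and a number $\theta\in[0,1]$; at stage $0$ only $\theta=1$ is allowed. Let $\Theta$ multiply the component on each line $\G$ by $\theta_\G$, where $\theta_\G=\theta$ for $\G\in\mathcal R_n$, $\theta_\G=0$ for the lines of later groups, and $\theta_\G=1$ for all other lines. Define
\begin{align*}
R_{n,\theta}(u)&:=\Theta R(\Theta u)+a(1-\theta^4)\sum_{\G\in\mathcal R_n}(\Pi_\G u)^{[3]},\\
S_{n,\theta}(u)&:=a\av{f'(\Theta u)}+3(1-\theta^2)\sum_{\G\in\mathcal R_n}\|\Pi_\G u\|_2^2.
\end{align*}

We perform a Lyapunov--Schmidt reduction. Let $X_n\subset X$ be the finite-dimensional space of functions whose spectrum consists of resonant points on the lines of $\mathcal R_0,\dots,\mathcal R_n$. By Lemmas \ref{lmult}--\ref{linv}, $G_\sigma R_{n,\theta}$ is a polynomial map of $X$ with terms of degree at least three, whose norms are bounded independently of $n,\theta,\sigma$. Hence, for small $z\in X_n$, the contraction principle gives a unique small solution of
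\begin{equation}\label{range}
w=-G_\sigma R_{n,\theta}(z+w).
\end{equation}
It is analytic in $(\theta,z,\sigma)$, satisfies $\|w\|\lesssim\|z\|^3$, and has no component on the lines of later groups. With $u:=z+w$, put
$$F_n(\theta,z,\sigma):=\big(\LL_\sigma z+\chi R_{n,\theta}(u),\ \sigma-S_{n,\theta}(u)\big)\in X_n\times\R.$$
Let $z_*:=A_1\cos\varphi_1+A_2\cos\varphi_2$ and
$$\Omega_n:=\{(z,\sigma)\in X_n\times\R:\|z-z_*\|<\e^{3/2},\ |\sigma-\sigma_*|<\e^{5/2}\}.$$
We denote by $\mathcal S_n$ the set of zeros $(\theta,z,\sigma)$ of $F_n$ with $(z,\sigma)\in\Omega_n$. At these points
\begin{equation}\label{trunc}
\LL_\sigma u+R_{n,\theta}(u)=0,\qquad\sigma=S_{n,\theta}(u)=3\|z\|_2^2+O(\e^4).
\end{equation}

\begin{lemma}\label{lzero}
The set $\mathcal S_0$ consists of one point, which is a nondegenerate zero of $F_0$.
\end{lemma}
\begin{proof}
Here $z=x_1\cos\varphi_1+x_2\cos\varphi_2$, and the coefficient of $\cos\varphi_i$ in $z^{[3]}$ is $-\frac34x_i^3$. By \eqref{Qe} the equations are
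$$\big(\sigma-\sigma_*-\tfrac34(x_i^2-A_i^2)\big)x_i=O(\e^5),\qquad\sigma-\sigma_*-\tfrac32\sum_i(x_i^2-A_i^2)=O(\e^4).$$
Use the variables $x_i/\e$, $\sigma/\e^2$, and divide the equations by $\e^3$ and $\e^2$ respectively. The left sides have a uniformly nondegenerate zero at the centre of $\Omega_0$, whose diameter is now $O(\e^{1/2})$. The right sides are $O(\e^2)$ in the $C^1$ norm. The inverse function theorem gives the result.
\end{proof}

Let $\iota_n$ be the reflection of $X_n$ which changes the sign of the components on $\mathcal R_n$. When $\theta=0$ these components interact with the others only through $\sigma$. By uniqueness in \eqref{range} we get, for $n\ge1$:
\begin{equation}\label{sym}
F_n(0,\cdot)\text{ commutes with }\iota_n,\quad\text{and}\quad F_n(0,\cdot)=F_{n-1}(1,\cdot)\text{ on }\Omega_{n-1}.
\end{equation}

\section{An alternative on each resonant line}\label{salt}
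Fix a point of some $\mathcal S_n$. From now on, sums over lines run over the resonant ones. Write
$$z_\G:=\Pi_\G z=Z_\G+\overline{Z_\G},\qquad M_\G:=\tfrac32\|z_\G\|_2^2=3\av{|Z_\G|^2},$$
where $Z_\G(y)$ collects the positive frequencies. Notice that $\|z\|^2$ is comparable to $\sum_\G\|z_\G\|_\infty^2$. Put
$$b(s):=\sum_\G e^{-\gamma|s-\ell_\G|/2}\|z_\G\|_\infty,\qquad b_\G:=b(\ell_\G).$$
Then $c_z\lesssim b\lesssim\e$ and $\mathbf e_\gamma*b\lesssim b$. Lemma \ref{linv} gives $c_w\lesssim\e^2\,\mathbf e_\gamma*(c_z+c_w)$, and by iteration
\begin{equation}\label{env}
c_u\lesssim b,\qquad c_w\lesssim\e^2b.
\end{equation}

Let $\chi_+$ be the part of $\chi\Pi_\G$ acting on positive frequencies. By Lemma \ref{lmult} and {\bf[M]} we have, in the uniform norm,
\begin{equation}\label{LZ}
Z_\G=O(b_\G),\qquad\LL_\sigma Z_\G=-\chi_+R_{n,\theta}(u)=O(b_\G^3).
\end{equation}
On $\G$ the operator $\LL_\mu$ is $N_\G^{-2}\partial_y^2+1+a\mu$. Factoring it and using {\bf[M]} we see that, for $\mu=O(\e^2)$,
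\begin{equation}\label{first}
\big\|Z_\G'/(iN_\G)-\sqrt{1+a\mu}\,Z_\G\big\|_\infty\lesssim\|\LL_\mu Z_\G\|_\infty.
\end{equation}
Although $Z_\G$ may contain arbitrarily many harmonics, its modulus is almost constant.

\begin{prop}\label{pmod}
For every resonant line, $3|Z_\G(y)|^2=M_\G+O(\e^2b_\G^2)$, uniformly in $y$.
\end{prop}

For sequences indexed by the resonant lines, let $(T_\beta x)_\G:=\sum_{\G'}e^{-\beta|\ell_\G-\ell_{\G'}|}x_{\G'}$. For fixed $\beta>0$ this operator is bounded in $\ell^1$ and $\ell^\infty$. Moreover, the entries of $T_\beta T_{\beta/2}$ and $T_{\beta/2}T_\beta$ are bounded by a constant times those of $T_{\beta/2}$. Thus, for bounded nonnegative sequences and small $\varrho>0$, iteration gives
\begin{equation}\label{abs}
x\le x'+\varrho T_\beta x\quad\Longrightarrow\quad x\le x'+C\varrho T_{\beta/2}x'.
\end{equation}
Proposition \ref{pmod} implies that $\|z_\G\|_\infty^2\lesssim M_\G+\e^2b_\G^2$. Together with the Cauchy--Schwarz inequality and \eqref{abs}, it yields
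\begin{equation}\label{E}
\|z_\G\|_\infty^2\le b_\G^2\lesssim E_\G,\qquad\text{where }E:=T_{\gamma/4}M.
\end{equation}
Observe that $E_\G>0$ and $\sum E_\G\lesssim\e^2$. We put
$$\kappa:=\e^{4/3}.$$
The next lemma says that either $M_\G$ is negligible, or it moves together with $\sigma$.

\begin{lemma}\label{lalt}
If $M_\G\ge\kappa E_\G$, then $Z_\G$ does not vanish, and its winding number $\nu_\G$ satisfies
$$M_\G=\sigma-a\big(\nu_\G^2\,Q(v_\G)-1\big)+O(\kappa E_\G).$$
\end{lemma}
\begin{proof}
By \eqref{R}, \eqref{env} and Lemma \ref{lmult},
$$\chi_+R_{n,\theta}(u)=a\theta_\G\,\chi_+(\Theta z)^{[3]}+a(1-\theta_\G^4)\,\chi_+z_\G^{[3]}+O(\e^2b_\G^3).$$
The cumulant of four nonconstant exponentials vanishes if their frequencies have nonzero sum. It also vanishes if they cancel in pairs and are not all collinear. Hence Proposition \ref{pfour} gives $\chi_+(\Theta z)^{[3]}=\theta_\G^3\chi_+z_\G^{[3]}$. Dropping the subscript $\G$ from $Z,M,b,N,\nu$, we obtain
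$$\LL_\sigma Z=-a\chi_+z_\G^{[3]}+O(\e^2b^3).$$
By Proposition \ref{pmod},
$$z_\G^{[3]}=2\,{\rm Re}\big(Z^3+(3|Z|^2-2M)Z\big)=2\,{\rm Re}(Z^3-MZ)+O(\e^2b^3).$$
Now $\chi_+$ kills $Z^3$ and the conjugate terms, while $Z-\chi_+Z=G_\sigma\LL_\sigma Z=O(b^3)$. Therefore $\LL_{\sigma-M}Z=O(\e^2b^3)$, and by \eqref{first},
$$Z'/(iN)=\sqrt{1+a(\sigma-M)}\,Z+O(\e^2b^3).$$
The hypothesis, \eqref{E} and Proposition \ref{pmod} show that $|Z|\gtrsim\sqrt\kappa\,b>0$. Divide by $Z$ and take the mean. Since $\e^2/\sqrt\kappa=\kappa$, we get $\nu/N=\sqrt{1+a(\sigma-M)}+O(\kappa b^2)$. It remains to square this equality.
\end{proof}

\section{Chains of solutions}\label{schain}
In view of \eqref{sym}, we declare $(1,z,\sigma)\in\mathcal S_{n-1}$ and $(0,z,\sigma)\in\mathcal S_n$ to be \emph{linked}. We also link the points $(0,z,\sigma)$ and $(0,\iota_nz,\sigma)$ of $\mathcal S_n$. A \emph{chain} is a concatenation of continuous paths, each contained in some $\mathcal S_n$, such that the end of one is linked to the beginning of the next. Unless otherwise stated, chains have finitely many pieces.

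Along a chain the quantities $\sigma$, $M_\G$, $E_\G$ are continuous. The functions $Z_\G$ are continuous except for changes of sign. Consequently, \emph{$\nu_\G$ is constant on any parameter interval where $M_\G\ge\kappa E_\G$}. This leads to the estimate on which the whole proof rests.

\begin{lemma}\label{lmon}
Let a chain, parametrized by $\tau\in[0,1]$, satisfy $\sigma(\tau)\ge\sigma(0)$ for every $\tau$. Then
$$M(0)\le M(1)+C\kappa\,T_{\gamma/8}M(1).$$
\end{lemma}
\begin{proof}
Put $s(\tau):=\sigma(\tau)-\sigma(0)\ge0$ and $x_\G:=\max_\tau\big(M_\G(\tau)-2s(\tau)\big)$. The sequence $x$ is bounded, $x\ge M(0)$, and
$$E_\G(\tau)\le(T_{\gamma/4}x)_\G+Cs(\tau).$$
Given $\G$ and $\tau$, let $\tau'$ be the first instant in $[\tau,1]$ at which $M_\G\le\kappa E_\G$, or $\tau'=1$ if there is none. In either case
$$M_\G(\tau')\le M_\G(1)+\kappa E_\G(\tau').$$
We also have
$$M_\G(\tau)-s(\tau)\le M_\G(\tau')-s(\tau')+C\kappa\big(E_\G(\tau)+E_\G(\tau')\big).$$
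This is trivial if $\tau'=\tau$. Otherwise it follows from Lemma \ref{lalt}, because $\nu_\G$ is constant on $[\tau,\tau']$. Combining the three inequalities,
$$M_\G(\tau)\le M_\G(1)+(1+C\kappa)s(\tau)-(1-C\kappa)s(\tau')+C\kappa(T_{\gamma/4}x)_\G.$$
For small $\e$ this gives $x\le M(1)+C\kappa T_{\gamma/4}x$, and \eqref{abs} applies.
\end{proof}

Let $\mathcal C_n\subset\mathcal S_n$ be the set of points which can be joined to $\mathcal S_0$ by a chain.

\begin{lemma}\label{lapr}
On every $\mathcal C_n$ one has $\|z-z_*\|\lesssim\e^{5/3}$ and $|\sigma-\sigma_*|\lesssim\e^{10/3}$.
\end{lemma}
\begin{proof}
At any point of $\mathcal S_n$, Lemma \ref{lalt} applies to $\G_1,\G_2$ with winding number $1$. By \eqref{Qe},
\begin{equation}\label{base}
M_{\G_i}=\tfrac34A_i^2+\sigma-\sigma_*+O(\kappa\e^2),\qquad i=1,2.
\end{equation}
On the other hand, $\sigma=2\sum M_\G+O(\e^4)$ by \eqref{trunc}. Writing $\sum'$ for the sum over $\G\notin\mathcal R_0$, we deduce that
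\begin{equation}\label{bal}
3(\sigma-\sigma_*)+2\,{\sum}'M_\G=O(\kappa\e^2).
\end{equation}
Take a chain starting at $\mathcal S_0$, where $\sum'M_\G=0$, and a point of it at which $\sigma$ is minimal. Lemma \ref{lmon}, applied to the piece going back from this point to $\mathcal S_0$, shows that $\sum'M_\G\lesssim\kappa\e^2$ at this point. By \eqref{bal}, the minimum of $\sigma$ is at least $\sigma_*-C\kappa\e^2$. Using \eqref{bal} again,
$$|\sigma-\sigma_*|+{\sum}'M_\G\lesssim\kappa\e^2=\e^{10/3}$$
along the whole chain. Proposition \ref{pmod} now gives $\sum'\|z_\G\|_\infty^2\lesssim\e^{10/3}$. Finally, the coefficient of $\cos\varphi_i$ in $z$ is positive on $\Omega_n$, and by \eqref{base} it equals $A_i+O(\kappa\e)$.
\end{proof}

\section{From finitely many resonant lines to all of them}\label{slim}
The set $\mathcal S_n$ is semianalytic, and therefore locally path connected \cite{loj}. Being a union of path components, $\mathcal C_n$ is open and closed in $\mathcal S_n$. By Lemma \ref{lapr} it stays away from the boundary of $\Omega_n$. Thus \emph{$\mathcal C_n$ is compact and has finitely many components}.

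\begin{lemma}\label{ldeg}
For every stage $n$, the set $\mathcal C_n$ contains a point with $\theta=1$.
\end{lemma}
\begin{proof}
Let $d_n$ be the Brouwer degree of $F_n(\theta,\cdot)$ on a small neighborhood of the $\theta$-slice of $\mathcal C_n$. By homotopy invariance it does not depend on $\theta$. Lemma \ref{lzero} gives $d_0=\pm1$, and so it suffices to check that $d_n\equiv d_{n-1}$ modulo $2$.

This is Borsuk's classical argument. The slice at $\theta=0$ is invariant under $\iota_n$, and its fixed part is the slice of $\mathcal C_{n-1}$ at $\theta=1$. Choose an invariant isolating neighborhood and write its points as $(x,x')$, where $x\in X_{n-1}\times\R$ and $\iota_n(x,x')=(x,-x')$. Add to $F_n(0,\cdot)$ the map $(x,x')\mapsto(p,Px')$, where the vector $p$ and the matrix $P$ are small. The symmetry \eqref{sym} is preserved.

By Sard's theorem, for almost every $(p,P)$ the zeros with $x'\neq0$ are nondegenerate. So are those with $x'=0$, where the Jacobian is block diagonal. The first ones come in pairs, and the number of the second ones has the parity of $d_{n-1}$.
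\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If there are finitely many resonant lines, then at the last stage and for $\theta=1$ system \eqref{trunc} is \eqref{full}. The result follows from Lemmas \ref{lmult}, \ref{lapr} and \ref{ldeg}.

Otherwise, consider the graph whose vertices are the components of the sets $\mathcal C_n$, two of them being adjacent when they contain linked points. It is connected, locally finite and infinite. By K\"onig's lemma there is an infinite chain, parametrized by $\tau\in[0,\infty[$ and starting at $\mathcal S_0$, whose stage tends to infinity.

To avoid the phenomenon of Example \ref{ex} we must choose the instants with care. We claim that there are $\tau_i\to\infty$ and a summable sequence $M^*$ such that
\begin{equation}\label{dom}
M(\tau_i)\le M^*\qquad\text{for every }i.
\end{equation}

\emph{First case: for some $\bar\tau$, the infimum of $\sigma$ on $[\bar\tau,\infty[$ is not attained.} Let $\tau_i$ minimize $\sigma$ on $[\bar\tau,\bar\tau+i]$. Then $\tau_i\to\infty$. Lemma \ref{lmon}, applied backwards from $\tau_i$ to $\bar\tau$, gives \eqref{dom} with $M^*=2T_{\gamma/8}M(\bar\tau)$.

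\emph{Second case: the infimum is attained on every half-line.} Choose an increasing sequence $\tau_i\to\infty$ such that $\sigma\ge\sigma(\tau_i)$ on $[\tau_i,\infty[$. After passing to a subsequence, $M(\tau_i)$ converges termwise to some $M^\infty$, which is summable by Fatou's lemma. Lemma \ref{lmon} gives $M(\tau_i)\le2T_{\gamma/8}M(\tau_j)$ for $j>i$. Letting $j\to\infty$, bounded convergence yields \eqref{dom} with $M^*=2T_{\gamma/8}M^\infty$.

\medbreak

Denote the objects at the instant $\tau_i$ by $z_i,w_i,\sigma_i,\Theta_i,R_i$. Along a further subsequence $\sigma_i\to\sigma$, and $\Pi_\G z_i$ converges for each $\G$. By \eqref{E} and \eqref{dom}, the numbers $\|\Pi_\G z_i\|_\infty^2$ are dominated by a fixed summable sequence. Hence $z_i\to z$ in $X$.

Let $w$ be the small solution of $w=-G_\sigma R(z+w)$. The operators $\Theta_i$ converge strongly to the identity of $X$, and the projections on the last group converge strongly to zero. Since the contractions in \eqref{range} are uniform,
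$$\|w_i-w\|\le2\,\|G_{\sigma_i}R_i(z_i+w)-G_\sigma R(z+w)\|\to0.$$
Thus $z_i+w_i\to u:=z+w$ in $X$, and so in every $L^p$ with $p<\infty$. Passing to the limit in \eqref{trunc}, one Fourier coefficient at a time, we obtain \eqref{full}. Finally $\|u-z_*\|\lesssim\e^{5/3}$ by Lemma \ref{lapr}, and Lemma \ref{lmult} gives the $L^p$ estimates.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply the symmetric case of the theorem with $k_1=j=-k_2$ and $A_1=A_2=A/2$. The solution \eqref{two} is a series in the functions $\cos(n\omega t)\cos(n'jx)$, with $n,n'$ odd. The translation $x\mapsto x-\pi/(2j)$ turns it into a sine series with leading term $A\cos(\omega t)\sin(jx)$. The period is minimal because this harmonic is present.
\end{proof}

\section{Appendix}\label{sapp}
We shall use the freedom to replace $(\xi,\eta)$ by $\pm(e^{-t}\xi,e^t\eta)$. This adds a constant to all levels and does not change the widths.

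\begin{proof}[Proof of Proposition \ref{pcount}]
To each of the lines under consideration we attach a time $s$. If $|Q(v_\G)|\ge1$ we take $s=t_0(v_\G)$, and otherwise we take a finite one among $t_\pm(v_\G)$. Then $1\le|v_\G|_s\le\sqrt\rho$ and $|L(s)-\ell_\G|\le1$.

Since $v_\G$ is primitive, \eqref{det} gives $\lambda(s)\gtrsim\rho^{-1/2}$. Thus $L$ increases by at least $\rho^{-1/2}/C$ on the interval $[j,j+1]$, $j\in\Z$, containing $s$, while staying at bounded distance from $J$. It follows that $j$ can take only $O(\rho^{1/2})$ values.

For a given $j$, the vector $v_\G$ lies in the parallelogram $\{|v|_j\le e\sqrt\rho\}$, whose area is $O(\rho)$. This set contains $O(\rho)$ primitive vectors. Indeed, unless they are all collinear, consecutive ones span with the origin nonoverlapping triangles of area at least $1/2$. This proves the first statement.

The sum of $q^{-7/4}$ over the free points of a line is $O(q(v_\G)^{-7/4})$. For long lines this holds because $\sum_{n>N^2}(N/n)^{7/2}\lesssim1$, and for the others because $|Q(v_\G)|>N_0^{-2}$. As $7/4>3/2$, the second statement follows by summing over dyadic ranges of $q(v_\G)$.
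\end{proof}

\begin{proof}[Proof of Proposition \ref{pfour}]
Resonant points have coordinates $(\xi,\eta)=\pm\rho(e^t,e^{-t})$, with $\rho>0$ and $|\rho^2-1|<\delta$. The four signs cannot be equal. Neither can exactly three of them, since the sum of three points with the same sign has $Q\ge9(1-\delta)$. So the relation has the form $v^1+v^2=v^3+v^4$, with all signs positive.

Normalize so that $\xi=\eta$ at this common sum. After relabelling,
$$\rho_1\sinh t_1=-\rho_2\sinh t_2=:p\ge0,\qquad\rho_3\sinh t_3=-\rho_4\sinh t_4=:p'\ge0,$$
$$\sqrt{\rho_1^2+p^2}+\sqrt{\rho_2^2+p^2}=\sqrt{\rho_3^2+p'^2}+\sqrt{\rho_4^2+p'^2}.$$
The last equality forces $|p^2-p'^2|\le2\delta$, and so $|p-p'|\le\sqrt{2\delta}$. Hence $|t_1-t_3|$ and $|t_2-t_4|$ are at most an absolute constant times $\sqrt\delta$.

The determinant in \eqref{det} for $v^1,v^3$ equals $2\rho_1\rho_3|\sinh(t_1-t_3)|$, which is less than $D$ if $N_0$ is large. Thus $v^1,v^3$ are collinear, and so are $v^2,v^4$. If the two lines are different, then $v^1-v^3=v^4-v^2$ must vanish.
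\end{proof}

\begin{proof}[Proof of Proposition \ref{pmod}]
If $\G$ is not long then $Z_\G$ has at most one harmonic, and its modulus is constant. So let $\G$ be long, and write $N=N_\G$, $Z=Z_\G$, $\widetilde R=R_{n,\theta}(u)$. The letter $n$ is now free to denote frequencies on the line. We shall compare the equation on $\G$ with an oscillator whose energy is almost conserved.

\medbreak

\emph{First step: a truncation.} Let $\Phi$ be $\Pi_\G$ followed by the multiplier $\zeta(n/N^{3/2})$, and put $V:=\Phi u$. For large $N_0$ one has $\Phi z=z_\G$. By \eqref{trunc},
\begin{equation}\label{ode}
N^{-2}V''+(1+a\sigma)V+\Phi\widetilde R=0.
\end{equation}
Lemma \ref{lmult} and {\bf[M]} give $\Phi\widetilde R=O(b_\G^3)$. Hence both $V-z_\G=-G_\sigma\Phi\widetilde R$ and $\LL_\sigma(V-z_\G)$ are $O(b_\G^3)$. Interpolating for the first derivatives we obtain
\begin{equation}\label{Vd}
\|V^{(i)}\|_\infty\lesssim N^ib_\G,\qquad\|(V-z_\G)^{(i)}\|_\infty\lesssim N^ib_\G^3,\qquad i=0,1,2.
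\end{equation}
By \eqref{LZ} and \eqref{first}, $Z'/N=iZ+O(\e^2b_\G)$. Therefore
\begin{equation}\label{en}
N^{-2}V'^2+V^2=4|Z|^2+O(\e^2b_\G^2).
\end{equation}
It remains to prove that the oscillation of the left side is $O(\e^2b_\G^2)$.

In what follows $g$ stands for either $\Theta u-\theta_\G V$ or $\Pi_\G u-V$. In both cases
$$c_g\lesssim b,\qquad|\hat g|\le|\hat u|,\qquad\hat g(nv_\G)=0\ \text{ for }|n|\le N^{3/2}/2.$$
We introduce the weight
$$\varpi(v):=q(v)\exp\big(-4\alpha(W(v)+|\ell(v)-\ell_\G|)\big).$$

\medbreak

\emph{Second step: there is a constant $c_1>0$ with the following property. If $r\le\deg f$ points of the spectrum of $g$ have sum $nv_\G$, where $0<|n|\le N^{7/4}$, then one of them satisfies $\varpi\ge c_1\min\{|n|,N\}$.}

Normalize so that $\xi(v_\G)=\eta(v_\G)=1/N$. Then $\ell_\G=0$ and $\lambda(t)\le\min\{e^{|t|}/N,\sqrt D\}$, whence
$$|L(t)|\le1+\sqrt D\,(|t|-\log N)_+.$$
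Given $v$, let $x\ge x'$ be the two numbers $|\xi(v)|,|\eta(v)|$. If $x'\gtrsim1/N$, then $|t_\pm(v)|\le\log\max\{x,N\}+C$. It follows that $W(v)+|\ell(v)|\le C+3\sqrt D\log^+(x/N)$. Since $12\alpha\sqrt D=1$ and $q(v)\geq xx'$, we get
\begin{equation}\label{vp}
\varpi(v)\gtrsim x'\min\{x,N\}.
\end{equation}

If one of our points lies on $\G$, it has $x=x'\ge\sqrt N/2$, and \eqref{vp} gives $\varpi\gtrsim N$. Otherwise, by \eqref{det}, all of them satisfy $|\xi-\eta|\ge DN$, and so $x\ge DN/2$. By \eqref{vp} it suffices to find one with $x'\ge|n|/(4rN)$.

Suppose that there is none, and let $\bar v$ be the sum of those with $|\eta|<|n|/(4rN)$. The remaining ones have $|\xi|<|n|/(4rN)$. Thus $|\eta(\bar v)|$ and $|\xi(\bar v)-n/N|$ are at most $|n|/(4N)$. For large $N_0$ this gives
$$0<|\xi(\bar v)-\eta(\bar v)|\le\tfrac32N^{3/4}<DN,$$
contradicting \eqref{det} for the pair $\bar v,v_\G$.

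\medbreak

\emph{Third step: for $1\le r\le\deg f$, the Fourier coefficients $h_n$ of $h:=\Pi_\G g^{[r]}$ satisfy}
\begin{equation}\label{h}
\sum_{0<|n|\le N^{7/4}}\min\{|n|,N\}^2|h_n|^2\lesssim b_\G^{2r}.
\end{equation}

Equation \eqref{trunc} shows that $q|\hat u|$ is bounded by a constant times the sum of the moduli of the Fourier coefficients of $u$ and $\widetilde R$. By Lemma \ref{lmult} we deduce that
\begin{equation}\label{qg}
\sum_{v\in B_{j,l}}q(v)^2|\hat g(v)|^2\lesssim e^{2\alpha l}b(j)^2.
\end{equation}

For $\rho=1,2,4,\dots$, let $I_\rho$ be the set of $n$ in the range of \eqref{h} with $\rho\le\min\{|n|,N\}<2\rho$. Let $g_\rho$ result from applying to $g$ the multiplier $\zeta(\varpi/(c_1\rho))$. On the core of a line $\G'$ this multiplier has the form $\zeta\big((1+n^2/N_{\G'}^2)/\mu\big)$ for some $\mu>0$. It vanishes if $\mu\le1$, it is constant if $N_{\G'}=\infty$, and otherwise {\bf[M]} applies with $\psi(x)=\zeta(1/\mu+x^2)$. Hence $c_{g_\rho}\lesssim b$.

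The spectrum of $g_\rho^{[r]}$ consists of sums of at most $r$ points of the spectrum of $g_\rho$. By the second step it contains no $nv_\G$ with $n\in I_\rho$. For these $n$, therefore, $h_n$ is a Fourier coefficient of $g^{[r]}-g_\rho^{[r]}$. This difference is a sum of $r$ products $[g-g_\rho,\tilde g_2,\dots,\tilde g_r]$ with $\tilde g_i\in\{g,g_\rho\}$.

Expand the first factor into blocks and the others into cells. The points $nv_\G$ have level $\ell_\G$ and width $1$. Arguing as for \eqref{adm}, and using \eqref{wb} with $p=2$, we find
$$\Big(\sum_{n\in I_\rho}|h_n|^2\Big)^{1/2}\lesssim b_\G^{r-1}\sum_{j,l}e^{\alpha l}\,\|(g-g_\rho)_{B_{j,l}}\|_2.$$
Since $\varpi\ge c_1\rho/2$ on the spectrum of $g-g_\rho$,
$$\sum_\rho\rho^2\|(g-g_\rho)_{B_{j,l}}\|_2^2\lesssim\sum_{v\in B_{j,l}}\varpi(v)^2|\hat g(v)|^2.$$
By Minkowski's inequality and \eqref{qg}, the square root of the left side of \eqref{h} is at most
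$$Cb_\G^{r-1}\sum_{j,l}e^{-2\alpha l-4\alpha|j-\ell_\G|}\,b(j)\lesssim b_\G^r,$$
because $b(j)\le e^{\gamma|j-\ell_\G|/2}b_\G$.

\medbreak

\emph{Fourth step: the energy.} We have $\Theta u=\theta_\G V+g$ for the first choice of $g$, and $\Pi_\G u=V+g$ for the second. Use Taylor's formula in $V$, and then \eqref{appell} for the polynomials in $g$. Since $V$ depends only on $y$, we find that $\Pi_\G\widetilde R$ is a sum of $O(1)$ terms
$$\beta\,V^ih,\qquad h=\Pi_\G g^{[r]},\qquad i,r\ge0,\quad i+r\le\deg f.$$
The odd moments of $g$ vanish, and so $i+r$ is odd. The constants $\beta$ are $O(1)$, and they are $O(\e^2)$ when $i+r=1$. In all cases
\begin{equation}\label{beta}
|\beta|\,b_\G^{i+r}\lesssim\e^2b_\G.
\end{equation}

Split $h=h^{\rm lo}+h^{\rm mid}+h^{\rm hi}$ according to the ranges $|n|\le N$, $N<|n|\le N^{7/4}$ and $|n|>N^{7/4}$. If $r=0$ then $h=1$, and if $r\geq1$ then $h$ has mean zero. Thus \eqref{h} gives
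$$\|h^{\rm lo}\|_\infty+\|(h^{\rm lo})'\|_2\lesssim b_\G^r,\qquad\|h^{\rm mid}\|_2\lesssim b_\G^r/N.$$
For large $N_0$ we have $(\deg f+1)N^{3/2}\le N^{7/4}$, and so $\Phi(V^ih^{\rm hi})=0$. Moreover, only the frequencies of $V^i$ beyond $N^{3/2}/4$ contribute to $(1-\Phi)(V^ih^{\rm lo})$. By \eqref{Vd}, the $L^2$ norm of this part of $V^i$ is at most $CN^{-3}\|(V^i)''\|_2\lesssim b_\G^i/N$. Hence \eqref{ode} becomes
$$N^{-2}V''+V=-a\sigma V-\sum\beta\,V^ih^{\rm lo}+H,\qquad\|H\|_2\lesssim\e^2b_\G/N.$$

Multiply by $2V'$ and integrate over any subinterval of $[0,2\pi]$. The left side gives the increment of $N^{-2}V'^2+V^2$. The first term on the right contributes $O(\e^2b_\G^2)$, and so does the last one, by \eqref{Vd}. In each remaining term we integrate by parts and use \eqref{beta}:
$$\Big|\beta\int V^iV'h^{\rm lo}\Big|\lesssim|\beta|\,\|V\|_\infty^{i+1}\big(\|h^{\rm lo}\|_\infty+\|(h^{\rm lo})'\|_2\big)\lesssim\e^2b_\G^2.$$
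By \eqref{en}, the oscillation of $|Z|^2$ is $O(\e^2b_\G^2)$. Since its mean is $M_\G/3$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ab} M.J. Ablowitz, D.J. Benney, The evolution of multi-phase modes for nonlinear dispersive waves. Stud. Appl. Math. 49 (1970), 225--238.
\bibitem{at} F. Avram, M.S. Taqqu, Noncentral limit theorems and Appell polynomials. Ann. Probab. 15 (1987), 767--775.
\bibitem{bal} P. Baldi, Quasi-periodic solutions of the equation $v_{tt}-v_{xx}+v^3=f(v)$. Discrete Contin. Dyn. Syst. 15 (2006), 883--903.
\bibitem{bam} D. Bambusi, Lyapunov center theorem for some nonlinear PDE's: a simple proof. Ann. Scuola Norm. Sup. Pisa 29 (2000), 823--837.
\bibitem{bb} M. Berti, P. Bolle, Cantor families of periodic solutions for completely resonant nonlinear wave equations. Duke Math. J. 134 (2006), 359--419.
\bibitem{bb2} M. Berti, P. Bolle, \emph{Quasi-periodic solutions of nonlinear wave equations on the $d$-dimensional torus}. EMS, 2020.
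\bibitem{bk} A.I. Bobenko, S.B. Kuksin, The nonlinear Klein--Gordon equation on an interval as a perturbed Sine-Gordon equation. Comment. Math. Helv. 70 (1995), 63--112.
\bibitem{bou} J. Bourgain, Construction of periodic solutions of nonlinear wave equations in higher dimension. Geom. Funct. Anal. 5 (1995), 629--639.
\bibitem{cy} L. Chierchia, J. You, KAM tori for 1D nonlinear wave equations with periodic boundary conditions. Comm. Math. Phys. 211 (2000), 497--525.
\bibitem{cw} W. Craig, C.E. Wayne, Newton's method and periodic solutions of nonlinear wave equations. Comm. Pure Appl. Math. 46 (1993), 1409--1498.
\bibitem{dan} S.G. Dani, Divergent trajectories of flows on homogeneous spaces and Diophantine approximation. J. Reine Angew. Math. 359 (1985), 55--89.
\bibitem{fm1} F. Ficek, M. Maliborski, Periodic solutions for the 1d cubic wave equation with Dirichlet boundary conditions. arXiv:2407.16507.
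\bibitem{fm2} F. Ficek, M. Maliborski, Trees, trunks, and branches -- bifurcation structure of time-periodic solutions to $u_{tt}-u_{xx}\pm u^3=0$. arXiv:2408.05158.
\bibitem{kuk} S.B. Kuksin, Hamiltonian perturbations of infinite-dimensional linear systems with an imaginary spectrum. Funct. Anal. Appl. 21 (1987), 192--205.
\bibitem{loj} S. \L ojasiewicz, Triangulation of semi-analytic sets. Ann. Scuola Norm. Sup. Pisa 18 (1964), 449--474.
\bibitem{os} T. Oh, C. Sulem, On the one-dimensional cubic nonlinear Schr\"odinger equation below $L^2$. Kyoto J. Math. 52 (2012), 99--115.
\bibitem{pos} J. P\"oschel, Quasi-periodic solutions for a nonlinear wave equation. Comment. Math. Helv. 71 (1996), 269--296.
\bibitem{pro} M. Procesi, Quasi-periodic solutions for completely resonant non-linear wave equations in 1D and 2D. Discrete Contin. Dyn. Syst. 13 (2005), 541--552.
\bibitem{rab} P.H. Rabinowitz, Free vibrations for a semilinear wave equation. Comm. Pure Appl. Math. 31 (1978), 31--68.
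\bibitem{tao} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension. Int. Math. Res. Not. (2001), 299--328.
\bibitem{way} C.E. Wayne, Periodic and quasi-periodic solutions of nonlinear wave equations via KAM theory. Comm. Math. Phys. 127 (1990), 479--528.
\end{thebibliography}
\end{document}
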